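\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dd}{\mathinner{.\,.}}
\newcommand{\ed}{\mathrm{ed}}
\newcommand{\lcp}{\mathrm{lcp}}
\newcommand{\slide}{\mathrm{slide}}
\newcommand{\tO}{\tilde{O}}
\newcommand{\deltalos}{\delta\log\tfrac{n\log\sigma}{\delta\log n}}

\title{Approximate Pattern Search in $\delta$-Optimal Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A string $S$ of length $n$, alphabet size $\sigma$, and substring complexity $\delta$ can be stored in $O(\deltalos)$ words, and no better bound in these parameters is possible. Exact pattern search is known to fit in this space. For search with errors, the methods for repetitive texts either scan the compressed text or limit the pattern length in advance, while the indexes with polylogarithmic search time do not shrink with $\delta$.
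We show that a single index of $\delta$-optimal size handles every pattern length and every number of errors. Given a pattern of length $m$ and a threshold $k$, it lists the $v$ distinct substrings of $S$ within edit distance $k$ of the pattern, and counts their occurrences, in worst-case time $O(m+(v+1)t_k)$. Here $t_k=\log^{4k+O(1)}n$ for constant $k$, and $t_k=n^{o(1)}$ for every $k=o(\log n)$. Each occurrence is then located in polylogarithmic time that does not depend on $k$.
The same index finds a substring closest to the pattern in time $O(m+t_k)$, where $k$ is its distance.
\end{abstract}

\section{Introduction}

Genome databases, software repositories, and versioned documents consist mostly of repeated material, and much work has gone into indexes whose size reflects this~\cite{Nav21}. The substring complexity $\delta$~\cite{CEKNP21,KNP23} gives a sharp answer to how small they can be. Every string $S\in[0\dd\sigma)^n$ fits in $O(g)$ words, where
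\[ g=\deltalos, \]
and for all values of $n$, $\sigma$, and $\delta$ some strings need that much~\cite{KNP23}. This is called \emph{$\delta$-optimal space}. It never exceeds $O(n\log\sigma)$ bits, and it can be exponentially smaller.

Exact search is efficient within this space. Kociumaka, Navarro, and Olivares~\cite{KNO24} locate the $occ$ occurrences of a length-$m$ pattern in time $O(m+(occ+1)\log^\epsilon n)$, and count them in time $O(m+\log^{2+\epsilon}n)$. Later work added suffix array access~\cite{KK23}, construction in compressed space~\cite{Kos26}, and updates~\cite{NT26}. The conclusions of~\cite{KNO24} call for more complex searches in $\delta$-bounded space. The most basic of these is search with errors: a sequencing read, for example, rarely occurs verbatim in the genomes it is compared against.

Two lines of work address search with errors. The first exploits repetitiveness. Its methods either take time at least proportional to the compressed size of $S$~\cite{GGP15,CKW20}, or fix a maximum pattern length and pay for it in space~\cite{FGHP14}. The second achieves polylogarithmic time for a constant number $k$ of errors, but ignores repetitiveness. The errata trees of Cole, Gottlieb, and Lewenstein~\cite{CGL04} take $O(n\log^k n)$ words, which was recently lowered to $O(n\log^{k-1}n)$ for mismatches~\cite{KR26}. Chan et al.~\cite{CLSTW11} obtain linear space on constant alphabets, with an exponent of $\log n$ in the time that is quadratic in $k$. For mismatches, Bibbens, Borevitz, and McCauley~\cite{BBM26} use function inversion to obtain $O(n)$ words and time roughly $m+\log^{4k}n+occ\log^{2k}n$. To our knowledge, no index supports unrestricted approximate searches in polylogarithmic time beyond $O(m)$ per query and per result, even within $\delta\log^{O(k)}n$ space.

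We obtain such an index within $\delta$-optimal space, for the edit distance, and with $k$ chosen at query time. A \emph{variant} of a pattern $P$ is a string that occurs in $S$ and is at edit distance at most $k$ from $P$. An \emph{approximate occurrence} is a position of $S$ where a variant starts. For an absolute constant $c$, let
\[ t_k=2^{ck}\binom{\lceil\log g\rceil+k}{k}^{4}\log^{c}n. \]
Thus $t_k\le\log^{4k+O(1)}n$ for constant $k$, and $t_k=n^{o(1)}$ for $k=o(\log n)$. Our main result is the following.

\begin{theorem}\label{thm:main}
Given $S\in[0\dd\sigma)^n$ with measure $\delta$, one can build in expected polynomial time an index of $O(\deltalos)$ words with the following property. Given a pattern $P$ of length $m$ and an integer $k\in[0\dd m)$, it lists the $v$ variants of $P$, each with its length and suffix array range, in worst-case time $O(m+(v+1)t_k)$. It counts the approximate occurrences in the same time, and then locates each of them in $O(\log^5n)$ time.
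\end{theorem}

The space is optimal, since the index determines $S$. The factor that is exponential in $k$ is paid once per variant, and not once per occurrence. This matters on repetitive texts, where a few variants may have very many copies. The threshold $k$ need not even be known.

\begin{theorem}\label{thm:closest}
Given only $P$, the same index finds a substring of $S$ at minimum edit distance from $P$ in time $O(m+t_k)$, where $k$ is that distance.
\end{theorem}

Subpolynomial time should not be expected for larger $k$: under the Strong Exponential Time Hypothesis, no index built in polynomial time answers queries with $k=\Theta(\log n)$ errors in time $O(n^{1-\epsilon})$~\cite{CFS19}. Finally, the method covers two related kinds of queries.

\begin{theorem}\label{thm:other}
Theorem~\ref{thm:main} also holds for the Hamming distance. For both distances, the term $O(m)$ disappears if $P$ is given as a fragment of $S$.
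\end{theorem}

The proof has two parts. The first (Section~\ref{sec:consistency}) extends the local consistency of the grammar of~\cite{KNO24} to alignments with errors. Each variant is either aligned with one of polylogarithmically many cuts of $P$ at one of $g\log^{O(1)}n$ anchors of $S$, or is obtained from another variant by sliding it along a period. Anchors at periodicity breaks have been used for mismatches~\cite{CKPR21}, and the role of periodicity under edits was clarified in~\cite{CKW20}. We give a direct argument that lets us compute the anchors on demand, without storing them. The second part (Section~\ref{sec:tree}) searches on both sides of the anchors with a tree in the spirit of~\cite{CGL04}. From~\cite{BBM26} we take the ideas of splitting around a median string, truncating the tree, and recovering its leaves by function inversion. We add insertions and deletions, two-sided search, and a last phase that skips repeated variants.

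We work in the RAM model with words of $\Theta(\log n)$ bits, and measure space in words. Randomness is used only during construction.

\section{Notation and Basic Concepts}\label{sec:notation}

Strings are indexed from $0$, and $X[i\dd j)$ is the \emph{fragment} $X[i]\cdots X[j-1]$. The integers $0,\ldots,|X|$ also name the boundaries between symbols. We write $X^{rev}$ for the reverse of $X$, and $\lcp(X,Y)$ for the length of the longest common prefix. The \emph{suffix array range} of $X$ is the range of ranks of the suffixes of $S$ that start with $X$. We assume $2\le\sigma\le n^{O(1)}$ and set $L=\lceil\log n\rceil$. The notation $\tO$ hides factors $\log^{O(1)}n$ whose exponent does not depend on $k$.

If $S$ has $d_\ell$ distinct substrings of length $\ell$, then $\delta=\max_\ell d_\ell/\ell$. The logarithm in the definition of $g$ is taken to be at least $2$. Note that $g=\Omega(\log n)$. An \emph{attractor}~\cite{KP18} is a set $\Gamma$ of positions such that every nonempty substring of $S$ has an occurrence containing one of them. We fix an attractor of size $O(g)$, namely the last positions of the Lempel--Ziv phrases~\cite{KP18,KNP23}.

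An \emph{alignment} of $P=P[0\dd m)$ with $S[i\dd j)$ is a lattice path from $(0,i)$ to $(m,j)$. A step from $(x,y)$ consumes $P[x]$, or $S[y]$, or both, and increments the corresponding coordinates. It is a \emph{match} if it consumes two equal symbols, and an \emph{edit} otherwise. The cost of the alignment is its number of edits, and the minimum cost is the edit distance $\ed(P,S[i\dd j))$. A nonempty fragment of $P$ or of $S[i\dd j)$ is \emph{matched} if it is consumed by consecutive matches. We use two immediate properties.

\begin{fact}\label{fct:align}
In an alignment of cost at most $k$:
\begin{enumerate}
\item any two points $(x,y)$ and $(x',y')$ satisfy $|(y'-y)-(x'-x)|\le k$;
\item in any family of disjoint fragments of $P$, or of $S[i\dd j)$, at most $k$ are not matched.
\end{enumerate}
\end{fact}

\section{A $\delta$-bounded Representation of the Text}\label{sec:text}

\subsection{The grammar}

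We recall the restricted block compression of~\cite{KNO24}. Let $\ell_h=(4/3)^{\lceil h/2\rceil-1}$ and $S_0=S$. Round $h\ge1$ turns $S_{h-1}$ into $S_h$. A symbol is \emph{active} in this round if its expansion has length at most $\ell_h$; the other symbols are copied unchanged. An odd round collapses each maximal run $A_1^t$, $t\ge2$, of an active symbol into a nonterminal with a \emph{run-length rule}. An even round draws a random order of the symbols in which the active ones come last. It cuts $S_{h-1}$ around the inactive symbols and after each local minimum, and collapses each resulting block of two or more symbols into a nonterminal. Equal runs, and equal blocks, give the same nonterminal. The symbols of $S_h$ expand to the \emph{level-$h$ phrases} of $S$. The sets of their boundaries satisfy $[0\dd n]=B_0\supseteq B_1\supseteq\cdots$.

\begin{lemma}[{\cite[Sec.~3]{KNO24}}]\label{lem:kno}
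The construction has the following properties.
\begin{enumerate}
\item One symbol remains after $O(\log n)$ rounds, and the expected size of the grammar is $O(g)$.
\item If $\alpha\ge\lfloor8\ell_h\rfloor$ and $S[y-2\alpha\dd y+\alpha)=S[y'-2\alpha\dd y'+\alpha)$, then $y\in B_h$ if and only if $y'\in B_h$.
\item Every nonempty interval $I$ satisfies $|B_h\cap I|<2+4|I|/\ell_{h+1}$.
\item In an even round $h$, a given substring of $S_{h-1}$ made of $t$ active symbols becomes a block with probability $O(2^{-t})$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:grammar}
In expected polynomial time we can build such a grammar of size $O(g)$ in which every block has at most $\beta=O(\log n)$ symbols. Using $O(g)$ words, we can find the level-$h$ phrase that contains a given position, and its rule, in $\tO(1)$ time.
\end{lemma}
\begin{proof}
Each $S_h$ has at most $n^2$ substrings. By item~4 of Lemma~\ref{lem:kno}, for $\beta=4\log n+O(1)$ some block is too long with probability at most $1/4$. The size exceeds twice its expectation with probability at most $1/2$. We repeat the construction until neither happens.

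Every nonterminal is formed in only one round. Suppose, for a shortest counterexample, that it is formed in round $h$ at one place and later at another. At the second place, the symbols of its right-hand side are already adjacent in $S_{h-1}$, are active in round $h$, and are not merged in that round. If $h$ is odd, they are equal, so this is impossible. If $h$ is even, the first of them is a local minimum. Its left neighbor is larger, hence active and not a local minimum, so the two are merged, a contradiction.

We store the round and the expansion length of each nonterminal. To find the phrase, we descend from the root to the first symbol formed in a round at most $h$.
\end{proof}

\subsection{Basic queries}

A string is \emph{composite} if it is given as a concatenation of $\tO(1)$ fragments of $S$ and single symbols.

\begin{lemma}\label{lem:basic}
With $O(g)$ words, built in expected polynomial time, we can do the following in $\tO(1)$ time:
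\begin{enumerate}
\item compute the $\lcp$ of two composite strings, or of their reverses, and compare them;
\item compute the suffix array range of a composite string, and an occurrence if there is one;
\item decide whether two composite strings are at edit distance at most $k$, for $k\le L$.
\end{enumerate}
Given an explicit string $X$, we can find an occurrence of $X$, or report that none exists, in time $O(|X|)+\tO(1)$.
\end{lemma}
\begin{proof}
We store the $\delta$-SA of Kempa and Kociumaka~\cite{KK23}, which is built in polynomial time, takes $O(g)$ words, and returns any suffix array entry in $O(\log^{4+\epsilon}n)$ time.

We also choose a Karp--Rabin fingerprint~\cite{KR87} modulo a prime larger than $\max(\sigma,n^5)$. With probability at least $1/2$, no two distinct substrings of $S$ of equal length collide; we verify this and retry if needed. We store the fingerprint of each nonterminal. The grammar has height $O(\log n)$, so it gives the fingerprint of any fragment in $\tO(1)$ time, and extracts a fragment of length $\ell$ in $O(\ell)+\tO(1)$ time.

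Binary search on fingerprints compares two fragments in either direction, and item~1 follows piece by piece. Item~2 is a binary search on the suffix array. Item~3 is the algorithm of Landau and Vishkin~\cite{LV89}, which makes $O(k^2+1)$ $\lcp$ queries. For an explicit $X$, we compute the fingerprints of its prefixes, search the suffix array with them, and verify the result by extraction. If $X$ occurs in $S$, then only substrings of $S$ are compared, and the search succeeds.
\end{proof}

\section{Local Consistency under Edits}\label{sec:consistency}

Fix $k\le L$ and a power of two $r$. This section concerns the patterns whose length satisfies $k<m\le r<2m$. Let $\tau=\lfloor r/(2k+2)\rfloor$. Let $h$ be the largest positive level with $(\beta+26)\lceil\ell_h\rceil\le\tau$, or $h=0$ if there is none. By maximality,
\begin{equation}\label{eq:level}
r/\ell_{h+1}=O((k+1)\beta)=\tO(1).
\end{equation}

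\subsection{Marks}

Assume $h\ge1$ and put $\lambda=\lceil\ell_h\rceil$. Let $F=S[u\dd u+\tau)$, and let $I_u=[u+16\lambda\dd u+(\beta+18)\lambda]$. By item~2 of Lemma~\ref{lem:kno} with $\alpha=8\lambda$, the sets $(B_{h'}\cap I_u)-u$ for $h'\le h$ depend only on the string $F$, and not on its occurrence $u$.

\begin{definition}
Let $h'\le h$ be the largest level for which $(B_{h'}\cap I_u)-u$ is nonempty. The smallest element of this set is the \emph{mark} of $F$. If $h'<h$, then $F$ is \emph{periodic}, and its \emph{period} $p$ is the difference between the two smallest elements.
\end{definition}

\begin{lemma}\label{lem:mark}
Let $F$ occur at $u$, and let $y_0$ be $u$ plus its mark. If $F$ is not periodic, then $y_0\in B_h$. Otherwise, $p$ is well defined, $y_0+p\le u+\tau$, and some level-$h$ phrase $S[s\dd s')$ has a run-length rule $A\to A_1^t$ in which $A_1$ expands to $p$ symbols, with $s<y_0$, $y_0+p<s'$, and $y_0\equiv s\pmod p$.
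\end{lemma}
\begin{proof}
The first statement is the definition. If $h'<h$, then $I_u$ lies strictly inside a level-$h$ phrase $S[s\dd s')$, which is thus longer than $(\beta+2)\lambda$. Its symbol was formed in a round $h''\le h$ from symbols of expansion length at most $\lambda$. There are more than $\beta$ of them, so the rule is a run-length rule; let $p\le\lambda$ be their common length. Inside the phrase, $B_{h''}$ has no element and $B_{h''-1}$ consists of the positions congruent to $s$ modulo $p$. At least two of these are in $I_u$. Hence $h'=h''-1$, and the two smallest are $y_0$ and $y_0+p$.
\end{proof}

\subsection{Sliding an alignment}

The mark of a periodic string fixes an alignment only modulo $p$. We now show that the alignment is either fixed by a place where the period breaks, or can be moved by $p$.

\begin{definition}
A \emph{defect} of a string $X$, for a given $p\ge1$, is a position $d\in[0\dd|X|-p)$ with $X[d]\ne X[d+p]$. Its \emph{span} is $X[d\dd d+p+1)$. The \emph{right landmarks} from an origin $o$ are $d_1,d_2,\ldots$, where $d_1$ is the first defect with $d_1\ge o$ and $d_{t+1}$ is the first defect beyond $d_t+p$. The \emph{left landmarks} are $e_1,e_2,\ldots$, where $e_1$ is the last defect before $o$ and $e_{t+1}$ is the last defect before $e_t-p$. The set $\Lambda(X,o,p)$ consists of the first $k+1$ landmarks on each side, or all of them if there are fewer.
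\end{definition}

The landmarks on one side have disjoint spans. They also have a \emph{covering property}: if at most $k+1$ landmarks lie between the origin and a defect $d$ (including $d$, and on the side of $d$), then $d$ is within distance $p$ of $\Lambda(X,o,p)$. For composite $X$, the set $\Lambda(X,o,p)$ is computed with $O(k+1)$ $\lcp$ queries.

For $|X|\ge p$, let $\slide_p(X)$ be $X$ without its first $p$ symbols, followed by the last $p$ symbols of $X$. Let $\Delta_p=(k+4)p+k$.

\begin{lemma}\label{lem:slide}
Consider an alignment of $P$ with $S[i\dd j)$ of cost at most $k$. Suppose that it passes through $(x_0,y_0)$, that $y_0+p\le j$, and that $0\le w\le i$. Put
\[\mathcal P=\Lambda(P,x_0,p)\cup\{0,m\},\qquad \mathcal T=\Lambda(S,y_0,p)\cup\{w\}.\]
Then at least one of the following holds.
\begin{enumerate}
\item Some $x\in\mathcal P$ and $y\in\mathcal T$ satisfy $|(y-y_0)-(x-x_0)|\le\Delta_p$.
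\item We have $i-p\ge w$, $\ed(P,S[i-p\dd j-p))\le k$, and $S[i\dd j)=\slide_p(S[i-p\dd j-p))$.
\end{enumerate}
\end{lemma}
\begin{proof}
Assume that the first statement fails. Taking $x=0$ and $y=w$, Fact~\ref{fct:align} gives $i-w>\Delta_p-k\ge p$.

\begin{claim}\label{clm:cover}
Every defect of $P$ is within distance $p$ of $\mathcal P$. Every defect of $S$ in $[i-p\dd j-p)$ is within distance $p$ of $\mathcal T$.
\end{claim}
\begin{proof}
Call a defect matched if its span is matched. The alignment pairs the matched defects of $P$ with those of $S$, preserving their order and their side of $(x_0,y_0)$. Suppose that there is a matched pair on some side, and take the pair $(d,d')$ closest to $(x_0,y_0)$ on that side. The landmarks that come before $d$, or before $d'$, on the way from the origin are not matched. Those of $S$ have their spans inside $S[i\dd j)$, because $d'$ does and $y_0+p\le j$. By Fact~\ref{fct:align}, there are at most $k$ of them in each string. By the covering property, $d$ and $d'$ are within distance $p$ of $\mathcal P$ and $\mathcal T$, respectively. As $(d,d')$ is on the path, the first statement holds with the bound $2p+k\le\Delta_p$, a contradiction.

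So no defect is matched. Then $P$ has at most $k$ landmarks on each side. Likewise, $S$ has at most $k$ landmarks on each side within $[i\dd j-p)$, and at most one more in $[i-p\dd i)$. The covering property gives the claim.
\end{proof}

A step that consumes $P[x]$ is \emph{$P$-unsafe} if $x$ is a defect or $x\ge m-p$. A step that consumes $S[y]$ is \emph{$S$-unsafe} if $S[y]\ne S[y-p]$. We regard the two endpoints of the path as $P$-unsafe too. Let a $P$-unsafe step or endpoint be at $(x,y)$, and let an $S$-unsafe step start at $(x',y')$. By Claim~\ref{clm:cover}, $x$ is within distance $p$ of $\mathcal P$ and $y'$ is within distance $2p$ of $\mathcal T$. Therefore
\begin{equation}\label{eq:far}
|y-y'|>(k+1)p,
\end{equation}
since otherwise the first statement would hold with the bound $3p+(k+1)p+k=\Delta_p$. Applied to the endpoint $(m,j)$, this shows that $S[j-p\dd j)=S[j-2p\dd j-p)$, which is the identity claimed for $\slide_p$.

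List the unsafe steps and the endpoints in path order. By~\eqref{eq:far}, two consecutive entries of different kinds are separated by at least $(k+1)p$ steps, all safe. At most $k$ of these are edits, so they include $p$ consecutive matches. We choose one such stretch in each gap of this type and call it a \emph{bridge}. Removing the bridges leaves segments that alternate between type A, with no $S$-unsafe step, and type B, with no $P$-unsafe step. The first and last segments have type A.

Translate the type-A segments by $(0,-p)$ and the type-B segments by $(p,0)$. Every translated step consumes the same symbols as before. It remains to join the segments. Consider a bridge from $(x,y)$ to $(x+p,y+p)$.
\begin{itemize}
\item If it leads from type B to type A, the two translated segments already meet at $(x+p,y)$.
\item If it leads from type A to type B, we must join $(x,y-p)$ to $(x+2p,y+p)$. We use the bridge translated by $(0,-p)$, followed by the bridge translated by $(p,0)$. Both copies consist of matches, because the steps of a bridge are safe in both senses.
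\end{itemize}
The result is a path from $(0,i-p)$ to $(m,j-p)$ with the same cost as the original.
\end{proof}

\subsection{Anchors and cuts}

For $b\in\Gamma$, define the \emph{window} $W_b=[b-2r\dd b+2r]\cap[0\dd n]$. Variants are nonempty and shorter than $2r$, so each has an occurrence $S[i\dd j)$ with $i,j\in W_b$ for some $b\in\Gamma$.

\begin{definition}\label{def:anchors}
The \emph{anchors} of $b$ are the elements of $B_h\cap W_b$, together with the following positions. For each level-$h$ phrase $S[s\dd s')$ that meets $W_b$ and has a run-length rule, let $p$ be the expansion length of its repeated symbol. We take every $y\in W_b$ that is within distance $k$ of $s+p\mathbb Z$ and within distance $\Delta_p+p+k$ of $\Lambda(S,s,p)\cup\{\min W_b\}$.
\end{definition}

By item~3 of Lemma~\ref{lem:kno} and~\eqref{eq:level}, only $\tO(1)$ phrases meet $W_b$. Each contributes $O((k+1)^3)$ anchors. So there is a bound $K=\tO(1)$ on the number of anchors of $b$, and Lemmas~\ref{lem:grammar} and~\ref{lem:basic} list them in $\tO(1)$ time. We pad every list to length $K$ with copies of $b$.

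\begin{definition}\label{def:cuts}
The position $0$ is a \emph{cut} of $P$. If $h\ge1$, consider each \emph{block} $P[t\tau\dd(t+1)\tau)$, $t\in[0\dd k]$, that occurs in $S$. The position $x_0$, equal to $t\tau$ plus the mark of the block, is a cut. If the block is periodic, we call its period $p$ a \emph{period of the query}. In that case we also move every element of $\Lambda(P,x_0,p)\cup\{0,m\}$ towards $x_0$, by less than $p$, until it is congruent to $x_0$ modulo $p$. The resulting positions are cuts too.
\end{definition}

A composite $P$ has $\tO(1)$ cuts and periods, and they are computed in $\tO(1)$ time. We say that $S[i\dd j)$ is \emph{aligned at $(x,a)$} if $i\le a\le j$ and
\[\ed(P[0\dd x),S[i\dd a))+\ed(P[x\dd m),S[a\dd j))\le k.\]

\begin{lemma}\label{lem:anchor}
Let $S[i\dd j)$ be a variant with $i,j\in W_b$. Then at least one of the following holds.
\begin{enumerate}
\item It is aligned at $(x,a)$ for a cut $x$ of $P$ and an anchor $a$ of $b$.
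\item For a period $p$ of the query, $i-p\in W_b$, the fragment $S[i-p\dd j-p)$ is a variant, and $S[i\dd j)=\slide_p(S[i-p\dd j-p))$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix an alignment of cost at most $k$. It suffices for the first statement that the path visits a pair formed by a cut and an anchor. If $h=0$, then $(0,i)$ is such a pair.

Otherwise, one of the $k+1$ blocks is matched. Let $x_0$ and $y_0$ be the positions of its mark in $P$ and in the matching fragment of $S$. The path visits $(x_0,y_0)$. If the block is not periodic, then $y_0\in B_h$ and we are done. If it has period $p$, take the phrase $S[s\dd s')$ of Lemma~\ref{lem:mark}. There is no defect in $[s\dd y_0)$, so $\Lambda(S,y_0,p)=\Lambda(S,s,p)$. Apply Lemma~\ref{lem:slide} with $w=\min W_b$. Its second outcome is our second statement.

In its first outcome, let $x'$ be the cut obtained by moving $x$ towards $x_0$, and let $(x',y')$ be a point of the path. By Fact~\ref{fct:align}, $y'$ is within distance $k$ of $y_0+(x'-x_0)$, which is congruent to $s$ modulo $p$. Also, $|y'-y|\le\Delta_p+p+k$ and $y'\in[i\dd j]\subseteq W_b$. So $y'$ is an anchor of $b$.
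\end{proof}

\section{Searching from the Anchors}\label{sec:tree}

We keep $k$ and $r$ fixed. An \emph{item} is a pair formed by $b\in\Gamma$ and an index into its list of anchors. There are $N=K|\Gamma|$ items, and the position of an item is computed in $\tO(1)$ time. Different items may have the same position. We can afford neither a word per item nor time per copy of a variant. The goal of this section is the following lemma, in which $\Phi=\binom{\lceil\log g\rceil+k}{k}$.

\begin{lemma}\label{lem:tree}
There is a structure of $O(1+|\Gamma|/L^2)$ words, built in expected polynomial time, that takes a composite $P$ and a position $x\in[0\dd m]$ and outputs a list of items in time $\tO(2^{O(k)}\Phi^4(v+1))$. Suppose that $S[i\dd j)$ is aligned at $(x,a)$, where $a$ is the position of an item. Then some output item has a position $a'$ with
\[S[a'-(a-i)\dd a'+(j-a))=S[i\dd j).\]
Moreover, within time $\tO(2^{O(k)}\Phi^4)$ the search either ends or outputs an item at whose position $a'$ some fragment is aligned at $(x,a')$.
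\end{lemma}

\subsection{Scripts}

We use new symbols $\#$, $\$$, and one symbol $\$_\iota$ per item $\iota$. An item $\iota$ with position $a$ has two infinite strings,
\[U_1=S[0\dd a)^{rev}\,\$^k\,\$_\iota\$_\iota\cdots\qquad\text{and}\qquad U_2=S[a\dd n)\,\$^k\,\$_\iota\$_\iota\cdots.\]
Only $O(k+1)$ symbols of their tails will ever be inspected, so Lemma~\ref{lem:basic} applies to them.

A \emph{script} for a finite string $Q$ and an infinite string $U$ repeats the following. It removes the longest common prefix of $Q$ and $U$, and stops if $Q$ is now empty. Otherwise it \emph{drops} the first symbol of $Q$, or that of $U$, or both, at cost $1$. The \emph{yield} of the script is the prefix of $U$ that it consumes. The edit distance between $Q$ and the yield is at most the cost of the script. The following converse lets us recover every variant, and not just a shortest one.

\begin{lemma}\label{lem:script}
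Let $Y$ be a prefix of $U$ and $e=\ed(Q,Y)$. For some $z\le e$, there is a script for $Q\#^z$ and $U$ of cost at most $e$ whose yield starts with $Y$.
\end{lemma}
\begin{proof}
We use induction on $e$. Write $Q=ZQ'$ and $Y=ZY'$ with $Z$ as long as possible. If $Q'$ or $Y'$ is empty, then $e=|Q'|+|Y'|$. We take $z=|Y'|$ and always drop both symbols. This costs at most $e$ and yields $|Q|+z\ge|Y|$ symbols. Otherwise, whatever $z$ is, the script first removes exactly $Z$. By the usual recurrence for the edit distance, one of the three drops turns $(Q',Y')$ into a pair at distance $e-1$, and the inductive hypothesis applies.
\end{proof}

\subsection{The search tree}

Each node of the tree has a \emph{phase} in $\{1,2,3\}$ and a nonempty set of items. Each of its items has a \emph{log} and, in the first two phases, a \emph{current string}. The root is in phase~1 and holds all items, with current strings $U_1$ and empty logs. A node with at most $B$ items is a leaf; the parameter $B\ge1$ is chosen in Section~\ref{sec:leaves}.

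Consider an internal node in phase 1 or 2. Its \emph{pivot} is the item whose current string $C$ is the lexicographic median. For any other item, with current string $U$, let $\eta=\lcp(U,C)$; this is finite because the tails differ. Let $\mu$ be the median of these values. We split the other items into four \emph{groups}:
\[\eta<\mu,\qquad \eta>\mu,\qquad \eta=\mu\text{ and }U<C,\qquad \eta=\mu\text{ and }U>C.\]
Each group has at most half of the items of the node. Each nonempty group gives five children, one for each of the following \emph{actions}, which is applied to all its items.
\begin{itemize}
\item \textsc{Keep} changes nothing.
\item \textsc{Replace} replaces $U[\eta]$ by $C[\eta]$, and appends $\eta$ and the old symbol to the log.
\item \textsc{Delete} deletes $U[\eta]$, and appends $\eta$ and the old symbol to the log.
\item \textsc{Insert} inserts $C[\eta]$ before $U[\eta]$, and appends $\eta$ to the log.
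\item \textsc{Advance} moves to the next phase. On entering phase~2, the current string becomes $U_2$.
\end{itemize}
We omit a child if its path from the root would have more than $k+2$ actions other than \textsc{Keep}.

In an internal node of phase~3, the pivot is an item whose log is the lexicographic median. The items with smaller logs and those with larger logs form two children, both with action \textsc{Keep}. The items whose log equals that of the pivot are discarded.

The height is at most $H=\lceil\log N\rceil=O(\log g)$. An internal node stores its pivot, the current string or log of the pivot, the value $\mu$, and its child pointers. Each action adds $O(1)$ pieces to a current string, so this takes $O(k+1)$ words. The sets of items are not stored.

\subsection{The search}

Put $P_1=P[0\dd x)^{rev}$ and $P_2=P[x\dd m)$. We run one search for every $z_1,z_2\in[0\dd k]$. It carries a \emph{query string} $Q$, which is $P_t\#^{z_t}$ at the start of phase $t$, and a \emph{budget}, initially $k$.

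At a leaf, the search outputs all the items. At an internal node, it outputs the pivot. In phase~3, it then visits both children. In phases 1 and 2, it computes $\nu=\lcp(Q,C)$ and treats each nonempty group by the first rule that applies. The conditions on $\eta$ refer to the range that defines the group, so they are decided by comparing $\nu$ with $\mu$.
\begin{enumerate}
\item[(a)] $\nu=|Q|$ and $\eta\ge\nu$ throughout the range. Then $Q$ is a prefix of every current string in the group, and the search follows \textsc{Advance}.
\item[(b)] $\eta<\nu$ throughout the range.
\item[(c)] $\eta>\nu$ throughout the range.
\item[(d)] $\eta=\mu=\nu$, and $Q$ and the group lie on opposite sides of $C$.
\item[(e)] Otherwise, the search follows \textsc{Keep} with the same query string and budget.
\end{enumerate}
At most one group falls under (e). It is the group $\eta<\mu$ if $\nu<\mu$, the group $\eta>\mu$ if $\nu>\mu$, and the group on the side of $Q$ if $\nu=\mu<|Q|$.

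In cases (b)--(d), each item of the group satisfies $Q=Z\alpha Q'$ and $U=Z\omega U'$, with symbols $\alpha\ne\omega$ and $|Z|=\min(\eta,\nu)$. In case (b) we have $\alpha=C[\eta]$, and in case (c) we have $\omega=C[\nu]$. If the budget is positive, the search decreases it by one and follows three branches:
\begin{center}
\begin{tabular}{c|lll}
 & drop both & drop $\omega$ & drop $\alpha$\\\hline
(b) & \textsc{Replace} & \textsc{Delete} & \textsc{Insert}\\
(c) & \textsc{Keep}, $Q\gets Z\omega Q'$ & \textsc{Keep}, $Q\gets Z\omega\alpha Q'$ & \textsc{Keep}, $Q\gets ZQ'$\\
(d) & \textsc{Replace}, $Q\gets Z\,C[\nu]\,Q'$ & \textsc{Delete} & \textsc{Keep}, $Q\gets ZQ'$
\end{tabular}
\end{center}
In (c) and (d) we have $Z=C[0\dd\nu)$, so the new query string does not depend on the item.

After each branch, the query string and the current string consist of a common prefix followed by what remains of $\alpha Q'$ and $\omega U'$ after the drop named in the column. Thus a search path executes, for all its items at once, a script for $(P_1\#^{z_1},U_1)$ and then a script for $(P_2\#^{z_2},U_2)$, of total cost at most $k$. When the path enters phase~3, each item of the node has a pair of yields $(X_1,X_2)$.

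\begin{lemma}\label{lem:logs}
When a search path enters phase~3, two items of the node have equal logs if and only if they have equal pairs of yields. The number of distinct logs is at most $(2k+1)(k+1)^2v$. For every item of the node, with position $a$, some fragment is aligned at $(x,a)$.
\end{lemma}
\begin{proof}
Consider one phase and one item. Let $Y$ be its current string without the suffix that the script never consumes. Initially $Y$ is the yield. At the end of the phase, $Y$ is the final query string, which is the same for all the items. Every action that edits the current string does so at a position $\eta\le|Y|$. For \textsc{Replace} and \textsc{Delete} the script consumes the symbol $U[\eta]$, so $\eta<|Y|$.

The sequence of actions is fixed by the node. Hence undoing the logged edits on the final query string gives the yield, and equal logs imply equal yields. Conversely, $\eta=\lcp(U,C)\le|Y|$ implies $\eta=\lcp(Y,C)$. So $Y$ determines the next log entry and the next value of $Y$, and equal yields imply equal logs.

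The yields satisfy $\ed(P_1\#^{z_1},X_1)+\ed(P_2\#^{z_2},X_2)\le k$. The new symbols match nothing in these alignments. Therefore each $X_t$ has at most $k$ of them, all equal to $\$$. Removing an unmatched symbol never increases the cost of an alignment. So, after removing every $\#$ and $\$$, the string $X_1^{rev}X_2$ is a variant aligned at $(x,a)$. The pair $(X_1,X_2)$ is determined by this variant, by the split point (at most $2k+1$ choices), and by the two numbers of symbols $\$$.
\end{proof}

\begin{lemma}\label{lem:search}
The output has the property stated in Lemma~\ref{lem:tree}. The searches visit $\tO(2^{O(k)}\Phi(v+1))$ nodes, of which $\tO(2^{O(k)}\Phi)$ are in phases 1 and~2.
\end{lemma}
\begin{proof}
Let $S[i\dd j)$ be aligned at $(x,a)$, where $a$ is the position of an item $\iota$. Lemma~\ref{lem:script} gives $z_1$, $z_2$, and two scripts of total cost at most $k$ whose yields start with $S[i\dd a)^{rev}$ and $S[a\dd j)$. Follow the groups that contain $\iota$, taking the branches that these scripts prescribe. The children we need exist, as we use at most $k$ edits and two \textsc{Advance} actions. Either $\iota$ is output on the way, or we enter phase~3 with $\iota$. In the latter case the whole subtree is visited, and an item with the same log as $\iota$ is output. By Lemma~\ref{lem:logs}, it has the same yields as $\iota$.

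In phases 1 and 2, a node has at most one branch of type (e) and at most $12$ others, and a path uses at most $k+2$ of the others. Each search therefore visits at most
\[(H+1)\sum_{t\le k+2}\binom Ht12^t=\tO(2^{O(k)}\Phi)\]
nodes in these phases or at the entry to phase~3. Here we used $\sum_{t\le k+2}\binom Ht\le\binom{H+k+2}{k+2}$ and $\binom{c'H'+k}{k}\le(c')^k\binom{H'+k}{k}$ for $c'\ge1$. Below each entry to phase~3, the internal nodes have distinct pivot logs. By Lemma~\ref{lem:logs}, that subtree has $\tO(v)$ nodes.
\end{proof}

\subsection{Recovering the leaves}\label{sec:leaves}

The search needs the items of each leaf, which we have not stored. We recover them by function inversion~\cite{Hel80,FN99}. We need all the preimages and a worst-case guarantee, so we include a proof, based on rainbow tables~\cite{Oec03}.

\begin{lemma}\label{lem:invert}
Let $M=n^{O(1)}$ be prime, let $T\ge1$, and let $f:[0\dd M)\to[0\dd M)$ have at most $D$ preimages per value. There is a structure of $O(1+M\log M/T)$ words that lists $f^{-1}(y)$, for any $y$, using $\tO(DT^2)$ time and evaluations of $f$. It is built in expected polynomial time from the table of $f$.
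\end{lemma}
\begin{proof}
If $M\le8DT^2$, we store nothing and evaluate $f$ everywhere. Otherwise, let $R=\lfloor M/(4DT)\rfloor$, so that $R\ge M/(8DT)\ge T$. A \emph{table} is built from independent random affine maps $h_1,\ldots,h_T$ modulo $M$ and $R$ independent random starting points. Each starting point $u_0$ gives a \emph{chain} $u_t=h_t(f(u_{t-1}))$, $t\in[1\dd T]$. We retain the chains whose endpoint $u_T$ is shared with no other chain. We store the maps and the pairs $(u_T,u_0)$ of the retained chains, sorted, in $O(R)$ words.

Fix $u$, and let $E_{\rho,t}$, for $t\in[0\dd T)$, be the event that chain $\rho$ has $u_t=u$ and is retained. The equality $u_t=u$ has probability $1/M$. Condition on the whole of chain $\rho$. By pairwise independence, the next element of another chain is uniform as long as the two chains have had different values of $f$. So the two share their endpoint with probability at most $(T+1)D/M$. It follows that $\Pr[E_{\rho,t}]\ge(1-2RTD/M)/M\ge1/(2M)$.

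Two of these events with the same $t$ are disjoint, since the chains would merge. Two events with different values of $t$ occur together with probability at most $1/M^2$, since the later element is uniform given the earlier steps. Put $\theta=RT/M\in[\frac1{8D},\frac14]$. By inclusion--exclusion, one of the events occurs with probability at least $\theta/2-\theta^2/2\ge1/(32D)$. With $\lceil64D\ln M\rceil$ independent tables, every $u$ is covered with probability at least $1-1/M$. We check this and retry if needed. The total space is $O(RD\log M)=O(M\log M/T)$.

Given $y$, we try every table and every $t\in[0\dd T)$. Assuming $f(u_t)=y$, we compute the endpoint and look it up. If it is present, we replay its chain from $u_0$ and output $u_t$ if $f(u_t)=y$. Every preimage of $y$ is found.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tree}]
A \emph{route} is a sequence of $H$ actions of which at most $k+2$ differ from \textsc{Keep}. The number of routes is $\Psi=\sum_{t\le k+2}\binom Ht4^t=\tO(2^{O(k)}\Phi)$, which is also $n^{O(1)}$. Given an item and a route, we can walk down from the root in $\tO(1)$ time. At each node, we compare the item with the stored pivot to find its group, and apply the next action. The pair is \emph{valid} if the walk reaches a leaf and all the unused actions are \textsc{Keep}. Each item of each leaf corresponds to exactly one valid pair.

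Number the pairs and the leaves within $[0\dd M)$, for a prime $M=\Theta(N\Psi)$. A number is converted to its pair in $\tO(1)$ time, using binomial coefficients. Let $f$ map each valid pair to its leaf, and every other number to itself. Every value has at most $D=B+1$ preimages, and the items of a leaf are read from its valid preimages. Choose
\[B=(k+1)(H+1)\Psi KL^2\qquad\text{and}\qquad T=\Psi KL^2\lceil\log M\rceil.\]

Each item belongs to at most $(H+1)\Psi$ nodes, and each internal node has more than $B$ items. So the internal nodes take $O((k+1)(H+1)\Psi N/B)=O(|\Gamma|/L^2)$ words. The structure of Lemma~\ref{lem:invert} takes $O(1+|\Gamma|/L^2)$ words. The full tree has polynomial size, so the construction takes expected polynomial time.

Visiting an internal node takes $\tO(1)$ time, and visiting a leaf takes $\tO(BT^2)=\tO(\Psi^3)$ time. Lemma~\ref{lem:search} now gives the time bound and the property of the output. The last statement holds because any item output in phase~3 qualifies, by Lemma~\ref{lem:logs}.
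\end{proof}

\section{Indexing with Errors}\label{sec:index}

The index consists of the structures of Section~\ref{sec:text}, the attractor $\Gamma$, and one structure of Lemma~\ref{lem:tree} for each $k\le L$ and each power of two $r<2(n+L)$. There are $O(L^2)$ such pairs, so these structures take $O(L^2+|\Gamma|)$ words. If $|\Gamma|\le L^2$, we omit them: there are then only $\tO(1)$ items, and a search simply outputs them all. In both cases the total space is $O(g)$.

If $m>n+k$, there are no variants. Otherwise, if $k>L$, we extract $S$, run the classical dynamic programming from every starting position, and compute the range of each variant found. This takes $(n+k)^{O(1)}=2^{O(k)}$ time, which is $O(t_k)$ for a large enough $c$. From now on, $k\le L$ and $m\le n+L$.

\subsection{Parsing the pattern}

The next lemma is the only part of a query whose time depends on $m$.

\begin{lemma}\label{lem:parse}
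In $O(m)+\tO(1)$ time, we can either write $P$ as a composite string, or conclude that it has no variant for any $k\le L$.
\end{lemma}
\begin{proof}
Split $P$ into at most $L+1$ pieces of length at most $\lceil m/(L+1)\rceil$, and proceed in rounds. In each round, we look up every pending piece with Lemma~\ref{lem:basic}. A piece that occurs in $S$ is replaced by an occurrence. If more than $L$ pieces of the round do not occur, we stop, which is correct by Fact~\ref{fct:align}. Otherwise, each piece that does not occur is kept as a single symbol if it has length one, and is halved for the next round if it is longer.

There are $O(\log n)$ rounds, each with $O(L)$ pieces. The lengths of the pieces halve in each round, so their sum over all the rounds is $O(m+L\log n)$.
\end{proof}

\subsection{Finding the variants}

We choose $r$ with $m\le r<2m$, and compute the cuts and the periods of the query. To \emph{test} a composite string means to check, with Lemma~\ref{lem:basic}, whether it is a variant. If it is, we record it with one of its occurrences, unless its length and suffix array range are already recorded. A test takes $\tO(1)$ time, using a balanced search tree for the records. The query has two stages.
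\begin{enumerate}
\item For each cut $x$, run the search of Lemma~\ref{lem:tree}. For each output item, with position $a$, test all the fragments $S[i\dd j)$ with $|i-(a-x)|\le k$ and $|j-(a-x+m)|\le k$.
\item For each recorded variant $X$, including those recorded in this stage, and each period $p\le|X|$ of the query, test $\slide_p(X)$.
\end{enumerate}
The first stage takes $\tO(2^{O(k)}\Phi^4(v+1))$ time, and the second takes $\tO(v)$ time.

Only variants are recorded. To see that all of them are, fix $b\in\Gamma$ and use induction on $i$ over the variants $S[i\dd j)$ with $i,j\in W_b$. In the first case of Lemma~\ref{lem:anchor}, the fragment is aligned at a cut and an anchor. Lemma~\ref{lem:tree} outputs an item around which the same string occurs with the same split, so the first stage tests it. In the second case, $S[i-p\dd j-p)$ is recorded by induction, so the second stage tests $S[i\dd j)$. Since every variant occurs in some window, every variant is recorded.

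The approximate occurrences are the suffix array entries in the union of the $v$ ranges. We sort and merge the ranges, and obtain the count as the sum of their lengths. Each occurrence is then read from the $\delta$-SA in $O(\log^5n)$ time. This proves Theorem~\ref{thm:main}.

\subsection{Closest substrings and mismatches}

\begin{proof}[Proof of Theorem~\ref{thm:closest}]
We parse $P$ once and try $k=0,1,\ldots$ in turn, stopping as soon as one variant is found. If a variant exists, its leftmost copy in a window either satisfies the first case of Lemma~\ref{lem:anchor}, or leads to a variant that does after finitely many shifts to the left. So the first stage alone finds a variant whenever there is one. We test the items as they are output. By the last statement of Lemma~\ref{lem:tree}, the attempt with threshold $k\le L$ then takes $O(t_k)$ time. The attempts with $k>L$ use dynamic programming, as above. If all $k<m$ fail, the distance is $m$, attained by the empty string. The bounds $t_k$ grow at least geometrically, so the last attempt dominates the total time.
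\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:other}]
For the Hamming distance, we allow only the steps that consume a symbol of both strings. The path built in Lemma~\ref{lem:slide} uses only such steps if the original does, so Section~\ref{sec:consistency} is unchanged. In the search we take $z_1=z_2=0$ and follow only the branches that drop both symbols. A pair of yields now has total length $m$. If it contains no $\$$, it forms a variant. Otherwise it sticks out of $S$ by at most $k$ positions, which leaves at most $2k$ possible pairs. Thus there are at most $v+2k$ distinct logs in Lemma~\ref{lem:logs}, and the time bound is preserved. A test compares two strings of length $m$ with $k+1$ $\lcp$ queries.

If $P$ is a fragment of $S$, it is already composite, and Lemma~\ref{lem:parse} is not needed.
\end{proof}

\section{Conclusions and Future Work}

Approximate search needs asymptotically no more space than storing a repetitive text. One index of $O(\deltalos)$ words serves all pattern lengths and all thresholds. Beyond reading the pattern, it spends polylogarithmic time per distinct variant for constant $k$, and subpolynomial time for every $k=o(\log n)$. As this space is always $O(n\log\sigma)$ bits, the result also applies to texts that are not repetitive.

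We did not optimize the logarithmic factors that are independent of $k$. For $k=0$ they are larger than those of~\cite{KNO24}, and our methods do not settle the question, raised there, of exact search in $O(m+occ)$ time within $\delta$-optimal space. For general $k$, the main question is whether the exponent $4k$ can be brought down to the exponent $k$ of errata trees; three of its four factors come from recovering the leaves. It would also be useful to count approximate occurrences without enumerating the variants, and to build the index in time close to the compressed size of the text.

\end{document}
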